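\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{F}}
\newcommand{\spn}{\operatorname{span}}

\title{A Linear Urn Model and Random Elements of Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{SUMMARY}\end{center}
We study a version of Diaconis' urn in which two random linear
combinations of the labels are multiplied at each step. In every
associative algebra of dimension $D$ with a bounded number of generators,
over a large finite field, this urn has a cutoff at a time of order
$\sqrt D$. No method of sampling can use a smaller order of
multiplications. The proof extends the Paterson--Stockmeyer theorem from
polynomials in one variable to arbitrary algebras: over an infinite field,
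every element can be computed from any $k$ generators with
$O(\min\{\sqrt{kD},D^{2/3}\})$ multiplications. Both terms of the minimum
are sharp.

\section{Introduction}

In Diaconis' urn the balls carry elements of a finite group, and each new
ball carries the product of two randomly drawn labels. Siegmund and Yakir
(2005) and Abrams et al.\ (2007) proved that the contents become uniformly
distributed. As the latter authors explain, the model came from an attempt
by Diaconis and Rees to produce, with proof, a random element of a group
\emph{algebra} from its generators. Such elements are the input to the
MeatAxe (Holt and Rees (1994)), and the algorithms of Eberly and Giesbrecht
(2000) also presuppose a supply of them. We ask how many multiplications a
random element costs.

Let $A$ be an algebra of dimension $D$ over $\F_q$, generated by
$g_1,\ldots,g_k$. The \emph{linear urn} starts with balls labeled
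$1,g_1,\ldots,g_k$. At each step we form two independent linear
combinations of all the labels, with uniformly random coefficients, and add
a ball labeled by their product. The output after $n$ steps is one more
random linear combination, $Z_n$.

\noindent
EXAMPLE 1. Let $A=\F_qG$, where $g_1,\ldots,g_k$ generate the finite group
$G$. The labels in Diaconis' urn cannot span $A$ until there are $|G|$
balls. We show that, for bounded $k$ and large $q$, the output of the
linear urn becomes uniform after a number of steps of order $\sqrt{|G|}$,
whatever the group and the generators. The transition takes
$O(\log^3|G|)$ steps.

\noindent
EXAMPLE 2. Let $A$ be generated by two $d\times d$ matrices, as in the
MeatAxe. Nothing is assumed about its structure. Building a basis can take
about $d^2$ matrix multiplications. We obtain a uniform element with
$O(d)$ multiplications when $q\geq Cd^6$, and with $O(d\log d)$ over every
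finite field, apart from a small probability of failure.

\noindent
EXAMPLE 3. Let $A$ be the algebra of polynomials in $k$ noncommuting
variables, truncated above a given degree. For $k=1$, Paterson and
Stockmeyer (1973) showed that the number of multiplications needed to
compute a general element is of order $\sqrt D$. For cubic polynomials in
many variables the order is $D^{2/3}$. We show that no algebra is worse.

The method of Paterson and Stockmeyer uses the same small powers of the
variable in every part of the polynomial. A general algebra has no such
translation symmetry, and we know of no earlier general bound of smaller
order than $D$. Schrempf (2019) treats Horner's rule for noncommuting
variables. For random elements of groups, see Babai (1991), Dixon (2008)
and Marcinkowski and Mizerka (2025).

\section{Convergence to the uniform distribution}

Let $F$ be a field. Let $A$ be an associative $F$-algebra with identity, of
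dimension $D\geq2$, generated by $g_1,\ldots,g_k$. Put
\[
\tau=\min\{\sqrt{kD},\,D^{2/3}\},\qquad L=\lceil\log_2D\rceil .
\]
The letter $C$ and the symbol $O(\cdot)$ involve only absolute constants.

A \emph{program} of length $n$ is a list of coefficients that prescribes
products $y_i=\xi_i\eta_i$, $1\leq i\leq n$, where $\xi_i$ and $\eta_i$ are
linear combinations of $1,g_1,\ldots,g_k,y_1,\ldots,y_{i-1}$. Write
\[
W_n=\spn\{1,g_1,\ldots,g_k,y_1,\ldots,y_n\}.
\]
The elements of $W_n$ are \emph{computed with $n$ multiplications}. Linear
operations are not counted. The linear urn is the program with independent
uniform coefficients, and $Z_n$ is a uniform element of $W_n$. We denote by
$d(n)$ the total variation distance between the law of $Z_n$ and the
uniform law on $A$.

The \emph{formal degree} of each of $1,g_1,\ldots,g_k$ is one. That of a
product is the sum of the formal degrees of its factors. That of a linear
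combination is the largest formal degree of a term with nonzero
coefficient, or one if there is no such term.

We need two standard facts about polynomials over finite fields. The first
is that a nonzero polynomial of degree $\delta$, with coefficients in an
extension of $\F_q$, vanishes at a uniform $\F_q$-point with probability at
most $\delta/q$ (Schwartz (1980)). The second is the following form of the
theorem of Lang and Weil (1954).

\begin{theorem}\label{th:LW}
Let $\Phi:\mathbb A^N\to\mathbb A^D$ be a polynomial map of degree at most
$\delta$ over $F=\F_q$. Let $d$ be the total variation distance between the
image of the uniform law on $F^N$ and the uniform law on $F^D$. There is a
constant $K=K(N,D,\delta)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\Phi$ is not dominant, then $d\geq1-K/q$.
\item[(b)] If $\Phi$ is dominant and $\Phi^*\Fb(\mathbb A^D)$ is separably
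closed in $\Fb(\mathbb A^N)$, then $d\leq K/\sqrt q$.
\end{enumerate}
\end{theorem}

To recall why $K$ is uniform, parametrize the maps $\Phi$ by an affine
space over $\mathbb Z$. The pairs $(\Phi,z)$ for which $\Phi^{-1}(z)$ is
nonempty form a constructible set. So do those for which it is
geometrically irreducible of dimension $N-D$ (Grothendieck (1965--66),
\S9, especially 9.7.7). For fixed $\Phi$, a slice of one of these sets or
of its complement is therefore either dense or contained in a hypersurface
of bounded degree. This gives (a). In case (b) the generic fiber is
geometrically irreducible (ibid., 4.5.9). Hence all but at most $Kq^{D-1}$
of the fibers over $F^D$ have $q^{N-D}$ rational points, up to a relative
error $K/\sqrt q$.

Our results are as follows.

\begin{theorem}\label{th:program}
There is an absolute constant $C_0$ with the following property. Suppose
that $F$ is infinite, $t\geq C_0\tau$ is an integer and
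$s=\lceil\sqrt t\,\rceil$. Then there are a program of length $t$ and
elements $a_1,\ldots,a_t\in W_t$ such that
\begin{equation}\label{eq:span}
A=\sum_{i\leq t}a_iW_t+\sum_{i,j\leq s}a_iW_ta_j .
\end{equation}
All the $y_i$ and $a_i$ have formal degree at most $CD$. In particular,
every element of $A$ can be computed with $O(\tau)$ multiplications.
\end{theorem}

\begin{theorem}\label{th:sample}
Let $F=\F_q$, $t=\lceil C_0\tau\rceil$ and $s=\lceil\sqrt t\,\rceil$. Run
the linear urn for $t$ steps, and draw $a_1,\ldots,a_t$ independently and
uniformly from $W_t$. Then {\rm(\ref{eq:span})} holds with probability at
least $1-CD^3/q$. When it holds, and $b_i,b_{ij}$ are further independent
uniform elements of $W_t$, the element
\[
\sum_{i\leq t}a_ib_i+\sum_{i,j\leq s}a_ib_{ij}a_j
\]
is exactly uniform on $A$. The procedure takes $O(\tau)$ multiplications.

For every $q$ and $0<\epsilon<1$, an element whose law is within $\epsilon$
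of uniform can be generated with
$O\big(\tau(1+\log_q(D/\epsilon))\big)$ multiplications.
\end{theorem}

\begin{theorem}\label{th:cutoff}
Let $F=\F_q$. There is an integer $T$, depending on $A$ and its generators,
such that
\[
\sqrt D-k-1\leq T\leq C\tau ,
\]
\[
d(n)\geq1-K/q\quad(n<T),\qquad d(n)\leq K/\sqrt q\quad(n\geq T+L^3).
\]
Here $K$ depends only on $k$ and $D$.
\end{theorem}

The procedures of Theorem~\ref{th:sample} make no tests and use no
information about $A$ other than an upper bound for $D$.

The proof of Theorem~\ref{th:program} cuts a graded version of $A$ into
small cyclic modules. One generic short program spans all of them, and a
second one moves from the generator of one module to that of the next.

Until the end of that proof $F$ is infinite. A statement holds for
\emph{generic} coefficients if it holds on a nonempty Zariski open set of
coefficients. Finitely many such statements hold simultaneously for some
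choice. We shall repeatedly use the fact that if vectors depending
polynomially on the coefficients span a given space for one choice, then
they do so generically.

Let $R=F\langle X_1,\ldots,X_k\rangle$ be the free algebra, graded by word
length. By a \emph{cyclic module} we mean a finite-dimensional graded right
$R$-module with a specified homogeneous generator. Let $A_l$ be the span of
the words of length at most $l$ in the $g_i$, and put $A_{-1}=0$. Then
$\operatorname{gr}A=\bigoplus_lA_l/A_{l-1}$ is a cyclic module of dimension
$D$, generated by the class $x$ of $1$.

\begin{lemma}\label{le:gr}
If $r_1,\ldots,r_D\in R$ and the $xr_i$ form a basis of
$\operatorname{gr}A$, then the elements
$r_i(\lambda g_1,\ldots,\lambda g_k)$ form a basis of $A$ for all but
finitely many $\lambda\in F$.
\end{lemma}
\noindent PROOF. Lift a homogeneous basis of $\operatorname{gr}A$ to $A$.
If the basis vector $e$ has degree $l$, its coefficient in $r_i(\lambda g)$
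is a polynomial in $\lambda$ divisible by $\lambda^l$. At $\lambda=0$ the
quotient equals the coefficient of $e$ in $xr_i$. The determinant of the
matrix of these quotients is therefore a nonzero polynomial. \qed

\medskip
We associate a rooted tree with each cyclic module $M=xR$. A vertex $u$
carries a homogeneous vector $x_u$ and a graded submodule $N_u$ not
containing $x_u$. Put
\[
M_u=(x_uR+N_u)/N_u,\qquad n(u)=\dim M_u .
\]
The root carries $x$ and the zero submodule. To define the children of $u$,
choose a permutation $\pi$ of the letters and set
\[
B_0(u)=N_u,\qquad B_i(u)=B_{i-1}(u)+x_uX_{\pi(i)}R\quad(1\leq i\leq k).
\]
We choose $\pi$ so that $\dim B_1(u)$ is as large as possible. For each $i$
with $B_i(u)\neq B_{i-1}(u)$ there is a child $c$, with
$x_c=x_uX_{\pi(i)}$ and $N_c=B_{i-1}(u)$.

Because of the grading, $B_k(u)/N_u$ has codimension one in $M_u$. By
induction, the vectors $x_v$, for $v$ in the subtree rooted at $u$, form a
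homogeneous basis of $M_u$. In particular, this subtree has $n(u)$
vertices. If $v$ is at distance $l$ below $u$, then $N_u\subset N_v$, and
$x_v$ is $x_u$ times a word of length $l$. If $n(u)>1$, the \emph{first
child} $c$, corresponding to $i=1$, has $N_c=N_u$, and no other child has a
larger subtree. Following the largest child is a device familiar from
Sleator and Tarjan (1983). Here it also determines the order of the
submodules.

\begin{lemma}\label{le:cut}
Let $\rho$ be a positive integer. There are a set of at most $2\dim M/\rho$
vertices, called forks, and a chain of graded submodules from $0$ to $M$
with the following property. The factors of the chain are indexed by the
root and the children of the forks. The factor indexed by $c$ has dimension
at most $\rho$ and is of the form $(x_cR+N'_c)/N'_c$, with
$N'_c\supset N_c$.
\end{lemma}
\noindent PROOF. We cut $M_u$ recursively, starting at the root. If
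$n(u)\leq\rho$, we take $M_u$ as a single factor. Otherwise we descend from
$u$ through first children to the last vertex $f$ with $n(u)-n(f)<\rho$,
and declare $f$ a fork. Then $N_f=N_u$ and $n(f)>1$. Take $N'_u=B_k(f)$.
The corresponding factor has dimension $n(u)-n(f)+1\leq\rho$. Below it the
chain $B_i(f)$ has as its nonzero factors the modules $M_c$, for the
children $c$ of $f$, and we cut these in turn.

The first child of $f$, and hence every child, satisfies
$n(c)\leq n(u)-\rho$. It follows by induction that for $n(u)>\rho$ there
are at most $2n(u)/\rho-1$ forks. Indeed, if no child has $n(c)>\rho$,
there is one fork. If exactly one does, there are at most
$2(n(u)-\rho)/\rho$. If two or more do, there are at most
$1+2n(u)/\rho-2$. \qed

\medskip
Say that $p\in R$ \emph{reaches} $v$ if $xp\equiv x_v$ modulo $N_v$. If $p$
reaches a vertex, then each of its children is reached by some $pX_j$.
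Suppose that, for each factor in Lemma~\ref{le:cut}, $p_c$ reaches $c$ and
$V^c\subset R$ is a subspace such that $x_cV^c$ maps onto the factor. Then
$xp_cV^c$ lies in $x_cR+N'_c$ and also maps onto the factor. Consequently
\begin{equation}\label{eq:triangular}
M=\sum_cxp_cV^c .
\end{equation}

We next define two programs in $R$. In the first, $v_1=1$, and $v_{i+1}$ is
a linear combination of $v_1,\ldots,v_i$ times a linear combination of the
letters. Put $V_\rho=\spn\{v_1,\ldots,v_\rho\}$. This costs fewer than
$\rho$ multiplications.

For the second, put $\sigma=\lceil\sqrt D\,\rceil$ and
$H_0=\spn\{X_1,\ldots,X_k\}$. For $j\geq1$, let $H_j$ be spanned by
$\lfloor\sigma/2^j\rfloor$ products, each of two elements of $H_{j-1}$. The
elements of $H_j$ are homogeneous of degree $2^j$. The space
$H=F\cdot1+\sum_jH_j$ costs at most $\sigma$ multiplications.

\begin{lemma}\label{le:generic}
Fix a cyclic module $M=xR$. The following hold for generic coefficients in
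the two programs.
\begin{enumerate}
\item[(a)] If $\dim M\leq\rho$, then $xV_\rho=M$.
\item[(b)] Let $v$ be at distance $2^j$ below $u$. Suppose that $j=0$, or
that at most $\sigma/2^j$ vertices are at this distance below $u$. Then
there is an $h\in H_j$ such that $ph$ reaches $v$ whenever $p$ reaches $u$.
\end{enumerate}
\end{lemma}
\noindent PROOF. For (a), list the vertices with parents before children.
Their words, followed by zeros, are a possible choice of the $v_i$.

For (b), the case $j=0$ is clear. For $j\geq1$, any
$\lfloor\sigma/2^j\rfloor$ prescribed words of length $2^j$ lie in $H_j$
for some choice of coefficients. This follows by induction, since there are
at most $\lfloor\sigma/2^{j-1}\rfloor$ halves of these words. Thus, for one
choice and hence generically, $x_uH_j$ maps onto the homogeneous component
of $M_u$ that contains $x_v$. Take $h$ with $x_uh\equiv x_v$ modulo $N_u$,
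and use $N_u\subset N_v$. \qed

\begin{lemma}\label{le:reach}
Let $\dim M=n\leq D$, and let $H$ satisfy Lemma~{\rm\ref{le:generic}(b)}
for $M$. Any $J$ vertices can be reached with a total of at most
$4n/\sigma+4LJ$ multiplications, each of which multiplies $1$ or an earlier
result on the right by an element of some $H_j$. All the results are
homogeneous of degree less than $n$.
\end{lemma}
\noindent PROOF. For $j\geq1$, call a pair $(u,j)$ \emph{crowded} if more
than $\sigma/2^j$ vertices are at distance $2^j$ below $u$. We claim that
\begin{equation}\label{eq:crowded}
\sum_{(u,j)\ \mathrm{crowded}}2^{-j}\leq 2n/\sigma .
\end{equation}
Fix a depth $l$, and consider the crowded pairs with
$\operatorname{depth}(u)+2^j=l$. Say that $(u',j')$ is above $(u,j)$ if
$u'$ is an ancestor of $u$. The lowest pairs have disjoint sets of
descendants at depth $l$, and for each of them $2^{-j}$ is less than the
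size of this set divided by $\sigma$. A pair $(u,j)$ and all the pairs
above it contribute less than $2\cdot2^{-j}$ to the sum. So the pairs
belonging to $l$ contribute at most $2/\sigma$ times the number of vertices
of depth $l$. Summation over $l$ gives (\ref{eq:crowded}).

By averaging over $r$ modulo $2^L$, we can choose $r$ so that at most
$2n/\sigma$ crowded pairs satisfy
$\operatorname{depth}(u)\equiv r\pmod{2^j}$. For $0\leq j<L$, define a
\emph{$j$-segment} to be a downward path of length $2^j$ whose top vertex
$u$ has depth congruent to $r$ modulo $2^j$. Call it \emph{bad} if $(u,j)$
is crowded.

Let $S$ be the union of the paths from the root to the $J$ given vertices.
Each of these paths is a concatenation of at most $2L$ segments, by the
usual dyadic decomposition of an interval. Halve bad segments repeatedly
until none remain. Lemma~\ref{le:generic}(b) applies to each resulting
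segment. Proceeding in order of depth, we reach all their endpoints with at
most one multiplication for each distinct segment.

It remains to count these segments. The tree $S$ has at most $J$ leaves.
Hence, for each $j$, the number of bad $j$-segments in $S$ exceeds the
number of their top vertices by at most $J$. So $S$ contains at most
$2n/\sigma+LJ$ bad segments. Every resulting segment is one of the at most
$2LJ$ original ones or a half of a bad one. \qed

\medskip\noindent
PROOF OF THEOREM~\ref{th:program}. Put $M=\operatorname{gr}A=xR$. By
Lemma~\ref{le:gr} it suffices to find a program in $R$, and elements $a_i$,
for which $x$ times the right side of (\ref{eq:span}) is $M$. We may pad
the program and the list of the $a_i$ with zeros. In each of the two cases
below all trees and cuts are fixed first. The $v_i$ and $H$ are then chosen
to satisfy Lemma~\ref{le:generic} for the finitely many modules that occur.

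Consider first the case $k\leq D^{1/3}$, and put
$\rho=\lceil\sqrt{kD}\,\rceil$. Apply Lemma~\ref{le:cut} to $M$ with $L\rho$
in place of $\rho$. There are at most $2D/(L\rho)$ forks, and by
Lemma~\ref{le:reach} they can be reached with $O(\sqrt D)$
multiplications. They have at most $2kD/\rho\leq2\rho$ children. Thus
$O(\rho)$ multiplications provide an element $p_c$ reaching $c$ for every
factor $P_c$.

Each $P_c$ is a cyclic module of dimension $n_c\leq L\rho$. Denote its
generator, the class of $x_c$, by $\bar x_c$. Form the tree of $P_c$ and
apply Lemma~\ref{le:cut} with the parameter $\rho$. There are at most
$\beta_c=\lfloor2n_c/\rho\rfloor\leq2L$ forks. By Lemma~\ref{le:reach} with
$J=1$, each is reached in $P_c$ by a product of
$m=\lceil4L\rho/\sigma\rceil+4L$ elements of $H$. Therefore
(\ref{eq:triangular}) and Lemma~\ref{le:generic}(a) give
\begin{equation}\label{eq:share}
P_c=\bar x_cV_\rho+\sum_{i\leq\beta_c}\sum_{j\leq k}\bar x_cz_iX_jV_\rho
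\end{equation}
for suitable $z_1,\ldots,z_{2L}$, each a product of $m$ elements of $H$.
Equation (\ref{eq:share}) then holds for generic factors of the $z_i$. So
\emph{one} choice of $z_1,\ldots,z_{2L}$ serves for every $c$, at a cost of
at most $2Lm=O(L^2\sqrt k)=O(\rho)$ multiplications.

Let the list $a_1,a_2,\ldots$ consist of the elements $p_c$ and the
elements $p_cz_iX_j$ with $i\leq\beta_c$ and $j\leq k$. Since
$\sum_ck\beta_c\leq2kD/\rho\leq2\rho$, the list has length $O(\rho)$ and
costs $O(\rho)$ multiplications. By (\ref{eq:triangular}) and
(\ref{eq:share}), $M=\sum_ixa_iV_\rho$, as required.

Now suppose that $k>D^{1/3}$. Put $s_0=\lceil D^{1/3}\rceil$, and apply
Lemma~\ref{le:cut} with $\rho=s_0^2$. There are at most $2s_0$ forks $f$.
Elements $p_f$ reaching them cost $O(\sqrt D+Ls_0)=O(\rho)$
multiplications. At most $D/s_0\leq\rho$ factors have dimension greater
than $s_0$. For these, and for the factor indexed by the root, we compute
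$p_c$ and take $V^c=V_\rho$. For every other factor we take $V^c=V_{s_0}$.
Here $p_c$ has the form $p_fX_j$, and we do not compute it. List first the
$p_f$ and $v_1,\ldots,v_{s_0}$, and then the computed $p_c$. If $C_0$ is
large enough, then $s\geq3s_0$, and each $p_fX_jV_{s_0}$ lies in the second
sum of (\ref{eq:span}). The conclusion again follows from
(\ref{eq:triangular}).

In both cases $\rho=O(D^{2/3})$. The formal degree is at most $\rho$ for
the $v_i$, at most $\sigma$ for elements of $H$, at most $D+1$ for the
elements reaching vertices of the tree of $M$, and at most
$m\sigma=O(L\rho)=O(D)$ for the $z_i$. This gives the bound on formal
degrees. Finally, by (\ref{eq:span}) each element of $A$ requires at most
$t+2s^2$ further multiplications. \qed

\medskip\noindent
PROOF OF THEOREM~\ref{th:sample}. Apply Theorem~\ref{th:program} to
$A\otimes\Fb$, and let $\delta=CD$ bound the formal degrees. Choose a basis
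among the elements $a_iw$ and $a_iwa_j$ occurring in (\ref{eq:span}), where
$w$ is one of $1,g_1,\ldots,g_k,y_1,\ldots,y_t$. Let $\Delta_0\neq0$ be its
determinant with respect to a fixed basis of $A$.

We replace the coefficients of this program by those of the urn, one step
at a time. Let $\Delta_i$ be the same determinant when the first $i$ steps
use the coefficients of the urn, while the later steps and the $a_j$ keep
their original coefficients. Condition on the first $i-1$ steps, and
suppose that $\Delta_{i-1}\neq0$. Every $y_j$ and $a_j$ has degree at most
$\delta$ as a polynomial in the coordinates of $y_i$. Hence $\Delta_i$ is a
polynomial of degree at most $6\delta D$ in the coefficients of $\xi_i$ and
$\eta_i$. It is nonzero, because its value at the original coefficients is
$\Delta_{i-1}$. So $\Delta_i=0$ has conditional probability at most
$6\delta D/q$.

Lastly we replace the coefficients of the $a_j$, in which the determinant
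has degree at most $2D$. The total probability of failure is at most
$(6\delta t+2)D/q=O(D^3/q)$. When (\ref{eq:span}) holds, the output is the
image of a uniform vector under a surjective linear map, and so it is
uniform.

For general $q$, take the least $e\geq1$ with $q^e\geq CD^3/\epsilon$. Run
the procedure in $A\otimes\F_{q^e}$, and return one of the $e$ coordinates
of the result. Multiplication in $\F_{q^e}$ has bilinear complexity $O(e)$
over $\F_q$, uniformly in $q$ (Chudnovsky and Chudnovsky (1988); see Ballet
et al.\ (2021) for the uniform bounds). Tensoring such a bilinear formula
with $A$ performs a multiplication in $A\otimes\F_{q^e}$ with $O(e)$
multiplications in $A$. \qed

\medskip
We turn to Theorem~\ref{th:cutoff}. For the next two lemmas the field is
algebraically closed. Let $\mathcal X_n$ be the affine space of all the
coefficients used in the first $n$ steps and in the output. Let
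$\Phi_n:\mathcal X_n\to A$ be the polynomial map that gives the output.
Then
\begin{equation}\label{eq:count}
\dim\mathcal X_n=\sum_{i=1}^n2(k+i)+(k+1+n)\leq(n+k+1)^2 .
\end{equation}
The proof of the following lemma is a form of the rank concentration
argument of Agrawal, Saha and Saxena (2013) and Forbes, Saptharishi and
Shpilka (2014).

\begin{lemma}\label{le:hit}
The image of $\Phi_{L^3}$ spans $A$.
\end{lemma}
\noindent PROOF. Let $E\subset A$ be a subspace, and call a product of two
of its elements a \emph{block}. We claim that if a linear functional $\psi$
is nonzero on some product of $2^j$ blocks, then it is nonzero on such a
product in which at most $1+jL$ distinct blocks occur.

This is clear for $j=0$. To pass from $j$ to $j+1$, put $m=1+jL$. Apply the
claim to the left half of the product with the right half fixed, and then
to the right half. We obtain words $\alpha$ and $\beta$ of length $2^j$ in
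$m$ letters for which
\[
f(\theta,\theta')=\psi\big(\alpha(\theta)\beta(\theta')\big)
\]
is a nonzero polynomial. Here $\theta,\theta'\in(E\times E)^m$, and each
pair in $E\times E$ stands for its product.

Choose a smallest $I\subset\{1,\ldots,m\}$ such that $f$ does not vanish
identically on the linear space where $\theta_i=\theta'_i$ for all
$i\notin I$. This space is preserved by interchanging $\theta_i$ and
$\theta'_i$ for $i$ in any subset of $I$. So it contains a point
$(\theta,\theta')$ at which $f$ is nonzero after each of these
interchanges. For $S\subset I$, obtain $\theta^S$ from $\theta$ by
replacing the entries in $S$ with those of $\theta'$. Then
$f(\theta^S,\theta^{S'})$ is nonzero when $S'=I\setminus S$. Otherwise it
is zero, by the minimality of $I$. These values form a matrix of rank
$2^{|I|}$. The form of $f$ shows that the rank is at most $D$, so
$|I|\leq L$. At most $m+L$ distinct blocks occur in $(\theta,\theta')$, and
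the claim follows.

Now let $\psi\neq0$ and $E_0=\spn\{1,g_1,\ldots,g_k\}$. Products of $2^L$
elements of $E_0$ span $A$. Applying the claim repeatedly, we find spaces
$E_1,\ldots,E_L$ such that $E_i$ is spanned by at most $1+(L-1)L\leq L^2$
blocks from $E_{i-1}$, and $\psi$ is nonzero on a product of $2^{L-i}$
elements of $E_i$. Thus $\psi$ is nonzero on $E_L$, which is computed with
at most $L^3$ multiplications. \qed

\begin{lemma}\label{le:irr}
If $\Phi_T$ is dominant and $n\geq T+L^3$, then $\Phi_n$ satisfies the
hypothesis of Theorem~{\rm\ref{th:LW}(b)}.
\end{lemma}
\noindent PROOF. Running two programs side by side and adding their outputs
gives a linear map
$\iota:\mathcal X_T\times\mathcal X_{L^3}\to\mathcal X_n$ with
\[
\Phi_n(\iota(\theta,\eta))=\Phi_T(\theta)+h(\eta),\qquad h=\Phi_{L^3}.
\]
In particular $\Phi_n$ is dominant. Regard $A$ as an affine space. Let
$\pi:Y\to A$ be its normalization in the separable closure of its function
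field inside that of $\mathcal X_n$. This is a finite separable morphism,
and $\Phi_n$ factors through it because $\mathcal X_n$ is normal. We must
show that $\pi$ has degree one.

Let $B\subset A$ be the proper closed set over which $\pi$ fails to be
\'etale. For each $\eta$, the displayed identity shows that $\Phi_T$
factors through $\pi-h(\eta)$, by a dominant map to $Y$. This identifies
$\pi-h(\eta)$ with the normalization of $A$ in an intermediate field of one
fixed finite separable extension, namely the separable closure determined
by $\Phi_T$. There are only finitely many such fields. Hence only finitely
many distinct sets $B-h(\eta)$ occur.

The values of $\eta$ giving any one of these sets form a closed set. Since
$\mathcal X_{L^3}$ is irreducible and $h(0)=0$, we have $B-h(\eta)=B$ for
all $\eta$. The image of $h$ is closed under scalar multiplication, and by
Lemma~\ref{le:hit} it spans $A$. So $B$ is invariant under every
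translation, and must be empty.

Finally, grade the coordinate ring of $\mathcal X_n$ by the degree in the
coefficients of the output. Scaling these coefficients scales $\Phi_n$, and
therefore preserves the coordinate ring of $Y$. The latter is thus a graded
subring, finite over the coordinate ring of $A$, whose generators have
degree one. Its elements of degree zero are algebraic over the ground
field, hence constant. The coordinate ring of $\pi^{-1}(0)$ is then a
finite-dimensional graded algebra with only constants in degree zero, and
so $\pi^{-1}(0)$ is a single point. Since $\pi$ is finite and \'etale, it
has degree one. \qed

\medskip\noindent
PROOF OF THEOREM~\ref{th:cutoff}. Let $T$ be the least $n$ for which
$\Phi_n$ is dominant over $\Fb$. The lower bound for $T$ follows from
(\ref{eq:count}), and the upper bound from Theorem~\ref{th:program}. The
variable $Z_n$ is the image under $\Phi_n$ of a uniform $\F_q$-point. For
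$n<T$ we apply Theorem~\ref{th:LW}(a). For $T+L^3\leq n<D$ we apply
Lemma~\ref{le:irr} and Theorem~\ref{th:LW}(b). In these ranges the degree
of $\Phi_n$ and the dimension of $\mathcal X_n$ are bounded in terms of $k$
and $D$.

It remains to consider $n\geq D$. If $W_i\neq A$, then $W_i$ is not a
subalgebra, so multiplication induces a nonzero bilinear map
$W_i\times W_i\to A/W_i$. The next ball then lies outside $W_i$ with
probability at least $1-2/q$. Hence
$d(n)\leq\mathbb P(W_D\neq A)\leq2D/q$. \qed

\section{Applications}

The count (\ref{eq:count}) applies to every method of sampling, over every
finite field. A method that uses at most $n$ multiplications has its output
in the image of $\Phi_n$, however its coefficients are chosen. To come
within $1/2$ of the uniform law it must be able to produce at least half of
$A$. This requires
\begin{equation}\label{eq:lower}
n\geq\sqrt{D-1}-k-1 .
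\end{equation}
For bounded $k$ and large $q$, the orders in Theorems~\ref{th:sample} and
\ref{th:cutoff} are therefore optimal for each individual algebra. The
procedure of Theorem~\ref{th:sample} then also uses only $O(D)$ additions
and scalar multiples. The order of its number of random scalars is optimal
as well.

\noindent
EXAMPLE 1. For the group algebra, $D=|G|$ and
\[
\sqrt{|G|}-k-1\leq T\leq C\sqrt{k|G|}.
\]
An irredundant generating set has $k\leq\log_2|G|$. Thus the linear urn has
a cutoff along every sequence of groups of growing order with irredundant
generators, provided that $q$ grows fast enough. The characteristic may
divide $|G|$. Over any fixed finite field, Theorem~\ref{th:sample} answers
the question of Diaconis and Rees with
$O(\sqrt{k|G|}\,\log(|G|/\epsilon))$ multiplications in $\F_qG$.

\noindent
EXAMPLE 2. Here $k=2$ and $D\leq d^2$. Taking $d^2$ as the upper bound for
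$D$ in Theorem~\ref{th:sample}, we obtain an element within $\epsilon$ of
uniform with $O(d(1+\log_q(d/\epsilon)))$ matrix multiplications. By
(\ref{eq:lower}), the order $d$ is necessary for the full matrix algebra.
Theorem~\ref{th:program} also shows that, over an infinite field, the value
of any polynomial in two given $d\times d$ matrices can be computed from
them with $O(d)$ multiplications, whatever its degree. The coefficients of
the program depend on the matrices.

\noindent
EXAMPLE 3. For $k=1$, Theorem~\ref{th:program} recovers the order of the
bound of Paterson and Stockmeyer. Now let $k\geq2$, fix $j\geq1$, and let
$A$ be the quotient of $R$ by the words of length greater than $2j+1$. Then
$k^{2j+1}\leq D\leq2k^{2j+1}$. We show that
\begin{equation}\label{eq:sharp}
T\geq k^{j+1}/(4j^3),
\end{equation}
using a standard splitting by degree (compare Hrube\v{s}, Wigderson and
Yehudayoff (2011)).

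Take a program of length $n$, and indicate homogeneous components by
superscripts. Let $I$ be the two-sided ideal generated by the elements
$\xi_i^{(a)}\eta_i^{(b)}$ with $1\leq a,b\leq j$ and $a+b>j$. By induction
on the steps, every component of degree greater than $j$ of an element of
$W_n$ belongs to $I$. The generators of $I$ are determined by at most
$2jnk^j$ scalars, and there are at most $j^2n$ of them. Each contributes to
the degree $2j+1$ through at most $(j+1)k^j$ pairs of left and right words.
So the top component of the output is the value of a fixed polynomial map
in at most $4j^3nk^j$ variables. It ranges over a space of dimension
$k^{2j+1}$, and (\ref{eq:sharp}) follows. Counting points gives the same
order for any sampling method over any finite field.

For each fixed $j$, the bound (\ref{eq:sharp}) has order $\sqrt{kD}$. For
$j=1$ it has order $D^{2/3}$. Hence the largest value of $T$, over all
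algebras of dimension at most $D$ and all generating sets, has exact order
$D^{2/3}$.

Two questions remain. Over a fixed small field our sampler exceeds the
lower bounds by a factor $\log D$, and we have not shown that the
unmodified urn has a cutoff there. Also, for bounded $k$ we have determined
the order of $T$ but not the ratio $T/\sqrt D$.

\begin{center} {REFERENCES} \end{center}
\begin{description}

\item Abrams, A., Landau, H., Landau, Z., Pommersheim, J. and Zaslow, E.
(2007). Random multiplication approaches uniform measure in finite groups,
{\sl J. Theoret. Probab.} {\bf 20}, 107--118.

\item Agrawal, M., Saha, C. and Saxena, N. (2013). Quasi-polynomial
hitting-set for set-depth-$\Delta$ formulas, in {\sl Proc. 45th ACM
Symposium on Theory of Computing}.

\item Babai, L. (1991). Local expansion of vertex-transitive graphs and
random generation in finite groups, in {\sl Proc. 23rd ACM Symposium on
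Theory of Computing}, pp. 164--174.

\item Ballet, S., Chaumine, J., Pieltant, J., Rambaud, M.,
Randriambololona, H. and Rolland, R. (2021). On the tensor rank of
multiplication in finite extensions of finite fields and related issues in
algebraic geometry, {\sl Russian Math. Surveys} {\bf 76}, 29--89.

\item Chudnovsky, D. V. and Chudnovsky, G. V. (1988). Algebraic
complexities and algebraic curves over finite fields, {\sl J. Complexity}
{\bf 4}, 285--316.

\item Dixon, J. D. (2008). Generating random elements in finite groups,
{\sl Electron. J. Combin.} {\bf 15}, R94.

\item Eberly, W. and Giesbrecht, M. (2000). Efficient decomposition of
associative algebras over finite fields, {\sl J. Symbolic Comput.}
{\bf 29}, 441--458.

\item Forbes, M. A., Saptharishi, R. and Shpilka, A. (2014). Hitting sets
for multilinear read-once algebraic branching programs, in any order, in
{\sl Proc. 46th ACM Symposium on Theory of Computing}; arXiv:1309.5668.

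\item Grothendieck, A. (1965--66). \'El\'ements de g\'eom\'etrie
alg\'ebrique IV, parts 2 and 3, {\sl Publ. Math. IH\'ES} {\bf 24} and
{\bf 28}.

\item Holt, D. F. and Rees, S. (1994). Testing modules for irreducibility,
{\sl J. Austral. Math. Soc. Ser. A} {\bf 57}, 1--16.

\item Hrube\v{s}, P., Wigderson, A. and Yehudayoff, A. (2011).
Non-commutative circuits and the sum-of-squares problem, {\sl J. Amer.
Math. Soc.} {\bf 24}, 871--898.

\item Lang, S. and Weil, A. (1954). Number of points of varieties in finite
fields, {\sl Amer. J. Math.} {\bf 76}, 819--827.

\item Marcinkowski, M. and Mizerka, P. (2025). Sampling elements of a
finite group: efficiency of the product replacement algorithm with an
accumulator, arXiv:2512.18302.

\item Paterson, M. S. and Stockmeyer, L. J. (1973). On the number of
nonscalar multiplications necessary to evaluate polynomials, {\sl SIAM J.
Comput.} {\bf 2}, 60--66.

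\item Schrempf, K. (2019). Horner systems: how to efficiently evaluate
non-commutative polynomials (by matrices), arXiv:1910.01401.

\item Schwartz, J. T. (1980). Fast probabilistic algorithms for
verification of polynomial identities, {\sl J. ACM} {\bf 27}, 701--717.

\item Siegmund, D. and Yakir, B. (2005). An urn model of Diaconis,
{\sl Ann. Probab.} {\bf 33}, 2036--2042.

\item Sleator, D. D. and Tarjan, R. E. (1983). A data structure for dynamic
trees, {\sl J. Comput. System Sci.} {\bf 26}, 362--391.

\end{description}

\end{document}
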